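\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the sharp almost sure bound]{A short proof of the sharp almost sure bound for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Durkan and Pearce-Crump, conjectured by Harper, that the partial sums of a Steinhaus or Rademacher random multiplicative function are almost surely $O(\sqrt{x}(\log\log x)^{1/4+\eps})$. An integration by parts over sign changes at single primes replaces the decomposition by largest prime factor, and one stopped martingale replaces Harper's low moment estimates. The two models are treated together, and the factor $(\log\log x)^{\eps}$ is improved to $(\log\log\log x)^{1/2+\eps}$.
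\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random multiplicative function is built from independent random variables $f(p)$, one for each prime. It is called a Steinhaus function if each $f(p)$ is uniform on the unit circle and $f(mn)=f(m)f(n)$ for all $m,n$. It is called a Rademacher function if each $f(p)$ is a uniform sign, $f(n)=\prod_{p\mid n}f(p)$ for squarefree $n$, and $f(n)=0$ for all other $n$. These imitate Dirichlet characters and the M\"obius function respectively. Our subject is the almost sure growth of
$$
        M_f(x)=\sum_{n\le x}f(n).
$$

For any $V(x)\to\infty$, Harper \cite{HarperFluct} showed that $|M_f(x)|$ almost surely exceeds $\sqrt{x}(\log\log x)^{1/4}/V(x)$ for an unbounded set of $x$, and he predicted that $1/4$ is the true exponent. Durkan and Pearce-Crump \cite{DPC} confirmed this in both models. We give a simpler proof of their theorem, which also yields a slightly better bound.

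\begin{thm}\label{thm:main}
Let $f$ be a Steinhaus or Rademacher random multiplicative function, and let $\eps>0$. Almost surely, for all large $x$,
$$
        |M_f(x)|\ll_{\eps,f}\sqrt{x}\,(\log\log x)^{1/4}(\log\log\log x)^{1/2+\eps}.
$$
In particular, $|M_f(x)|\ll_{\eps,f}\sqrt{x}(\log\log x)^{1/4+\eps}$ almost surely.
\end{thm}

The proof quotes no earlier result on random multiplicative functions or multiplicative chaos. It needs only basic martingale theory, Plancherel's theorem and the textbook estimates listed in Section \ref{sec:nt}.

\subsection{Typical size}

Orthogonality gives $\E[|M_f(x)|^2]\asymp x$, but this mean is carried by rare events. Harper \cite{HarperLow} found that $\E[|M_f(x)|]$ has order $\sqrt{x}(\log\log x)^{-1/4}$, and Gorodetsky and Wong \cite{GW} identified the limit law at this scale for Steinhaus functions. The saving comes from the mean square of the random Euler product over $p\le y$, which is usually smaller than its expectation by a factor $(\log\log y)^{1/2}$. We need an almost sure form of this fact, and we prove it directly in Section \ref{sec:meansquare}.

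\subsection{Almost sure bounds}

After the early work of Wintner \cite{Wintner} and Hal\'asz \cite{Halasz}, a bound of the shape $\sqrt{x}(\log\log x)^{\alpha+\eps}$ was obtained with $\alpha=2$, for Rademacher functions, by Basquin \cite{Basquin} and by Lau, Tenenbaum and Wu \cite{LTW}. Mastrostefano \cite{Mastrostefano} reached $\alpha=1/4$ for the integers with a prime factor above $\sqrt x$, and Caich \cite{Caich} reached $\alpha=3/4$ for the whole sum. Durkan and Pearce-Crump obtained $\alpha=1/4$ by adding higher conditional moments to Caich's method.

\subsection*{Related work}

The simplest earlier proof that we know is the independent one of Verreault \cite{Verreault}, which gives Theorem \ref{thm:main} with exponent $1+\eps$ on the triple logarithm. A refinement with the same exponent is announced in \cite{DPC}. That paper also reports a proof of the Rademacher case by Korsky and a formalisation by H\o ystad, which we have not examined. Atherfold \cite{Atherfold} has carried the method of \cite{Caich,DPC} over to weighted and extended Rademacher sums. We do not claim that our triple logarithm is necessary. Verreault conjectures that it can be removed in the Steinhaus model, and Guo \cite{Guo} removes the corresponding factor for holomorphic multiplicative chaos.

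The proofs in \cite{DPC} and \cite{Verreault} share a plan. At a sparse set of test points they sort the integers by largest prime factor, discard the smooth and repeated-prime terms, and apply a stopped Hoeffding inequality to the remaining martingale. Its quadratic variation involves a different smooth sum for each prime. It is therefore smoothed, cut into blocks of primes, and estimated through conditional moments of a maximum over each block. Finally, estimates from the proof of Harper's theorem \cite{HarperLow} are imported, separately for each model.

None of these steps occurs below. We keep two elementary ingredients of the earlier work, and prove both. One is a short-interval estimate of Lau, Tenenbaum and Wu. The other is the martingale formed by the mean square of the Euler product, versions of which appear in \cite{Mastrostefano,Caich,DPC,Verreault}. The sources of the other ideas are given in the next section.

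\section{Proof outline}\label{sec:outline}

It is convenient to work on a logarithmic scale. Put
$$
        g(u)=e^{-u/2}M_f(e^u),\qquad
        G(N)=\sup_{u\le N}|g(u)|,\qquad
        I(N)=\frac1N\int_0^N|g(u)|^2\dee u.
$$
Thus $g(u)=0$ for $u<0$, and $G(N)\ge g(0)=1$. We first compare the maximum of $g$ with its mean square, and then bound the mean square.

\begin{prop}\label{prop:max}
There is an absolute constant $C$ such that, almost surely,
$$
        \sup_{N/2\le u\le N}|g(u)|\le C\sqrt{I(N)\log N}+\tfrac12G(N)
$$
whenever $N$ is a sufficiently large power of $2$.
\end{prop}

\begin{prop}\label{prop:mean}
Let $\eps>0$. Almost surely, for all sufficiently large $N$,
$$
        I(N)\ll_\eps(\log N)^{-1/2}(\log\log N)^{1+\eps}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G(N)>G(N/2)$, then $G(N)$ equals the supremum in Proposition \ref{prop:max}. Hence, almost surely, for all large powers of two $N$,
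$$
        G(N)\le\max\left\{G(N/2),\,2C\sqrt{I(N)\log N}\right\}.
$$
Proposition \ref{prop:mean} and induction give $G(N)\ll_{\eps,f}(\log N)^{1/4}(\log\log N)^{1/2+\eps}$, since this bound increases with $N$. Now choose $N$ with $N/2<\log x\le N$.
\end{proof}

We describe the idea of Proposition \ref{prop:max} for Rademacher functions. Let $\Delta_pX$ be half the change in a random variable $X$ when $f(p)$ is replaced by $-f(p)$. Then
$$
        \sum_p(\log p)\,\Delta_pM_f(x)=\sum_{n\le x}f(n)\log n\approx M_f(x)\log x,
        \qquad
        \Delta_pM_f(x)\approx f(p)M_f(x/p).
$$
This is the familiar logarithmic weighting from the theory of mean values of multiplicative functions. Since $\Delta_p$ is an orthogonal projection, it allows us to integrate by parts in any expectation $\E[M_f(x)\psi]$. The role of the variance is then played by
$$
        \frac1{\log x}\sum_{p\le x}|M_f(x/p)|^2\log p\approx x\,I(\log x).
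$$
The sums $M_f(x/p)$ carry no smoothness condition, and this is why blocks of primes are not needed.

We divide $g$ by a norm $\sigma$ that is essentially $\sqrt{I(N)}$, and choose $\psi$ so as to bound the $L^{\log N}$ norm of $g/\sigma$ on $[N/2,N]$. This norm controls the supremum, because $g$ varies little over short intervals. The integration by parts is Stein's method of exchangeable pairs, as used for concentration by Chatterjee \cite{Chatterjee}. Chatterjee and Soundararajan \cite{CS} applied Stein's method to central limit theorems for random multiplicative functions. Integration by parts against a smoothed maximum is a known device for comparison inequalities; see \cite{NPV}.

For Proposition \ref{prop:mean}, let $F_y(t)$ be the Euler product over $p\le y$ at $\frac12+it$. As in \cite{HarperLow}, the saving arises because $|F_y(t)|$ stays below a barrier of size about $\log y$. Both $|F_y(t)|^2$ and $|F_y(t)|^{2+2\theta}$ become martingales when divided by their means. We form a difference of the two which has mean about $\theta$ and is nonnegative below the barrier. There it also dominates half of the first martingale once $\log\log y\ge\theta^{-2}$. Doob's inequality then gives the factor $(\log\log y)^{-1/2}$, with no Gaussian approximation or ballot theorem. This is a finite-difference form of the truncated derivative martingale for branching random walks \cite{BK,AS}.

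\section{Preliminaries}\label{sec:prelim}

From now on $f$ belongs to either model. Implied constants are absolute unless a subscript indicates otherwise. The letter $p$ denotes a prime, $P(n)$ is the largest prime factor of $n$ (with $P(1)=1$), $\tau_k$ is the $k$-fold divisor function, and $\Lambda$ is von Mangoldt's function.

\subsection{Probabilistic tools}

Our martingales are adapted to the $\sigma$-algebras $\CF_y$ generated by $(f(p))_{p\le y}$, for $y\ge2$. They change only at primes, so the discrete-time theory applies. We use Doob's inequality in the form
$$
        \P\Big(\max_{y\le z}X_y>\lambda\Big)\le\frac{\E[X_z]}{\lambda}
$$
for a nonnegative submartingale $(X_y)$. In particular, a nonnegative martingale is almost surely bounded. We also need the simplest case of the hypercontractive inequality \cite{Bonami}.

\begin{lem}\label{lem:fourth}
For any finitely supported real sequence $(c_n)$,
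$$
        \E\Big[\Big|\sum_nc_nf(n)\Big|^4\Big]\le\Big(\sum_nc_n^2\tau_3(n)\Big)^2.
$$
\end{lem}

\begin{proof}
For Steinhaus $f$, the left side is $\sum_m(\sum_{ab=m}c_ac_b)^2\le\sum_{a,b}\tau_2(ab)c_a^2c_b^2$, and $\tau_2(ab)\le\tau_3(a)\tau_3(b)$. For Rademacher $f$, write the sum as $A+f(p)B$, where $A$ and $B$ do not involve $f(p)$. Its fourth moment is
$$
        \E[A^4+6A^2B^2+B^4]\le\big(\E[A^4]^{1/2}+3\,\E[B^4]^{1/2}\big)^2,
$$
and we conclude by induction on the number of primes involved.
\end{proof}

\subsection{Number-theoretic estimates}\label{sec:nt}

For $y\ge2$ we use Mertens' estimates $\sum_{p\le y}(\log p)/p\ll\log y$ and $\sum_{p\le y}1/p=\log\log y+O(1)$, the bounds
\begin{equation}\label{eq:divisor}
        \sum_{n\le y}\tau_3(n)\ll y(\log y)^2,\qquad
        \sum_{n\le y}\tau_3(n)^2\le\sum_{n\le y}\tau_9(n)\ll y(\log y)^8,
\end{equation}
and three further standard facts.

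\begin{lem}\label{lem:nt}
We have
\begin{align}
        \sum_{z<p\le ze^\delta}\frac{\log p}p&\ll\delta
        &&(0<\delta\le\tfrac12,\ z\ge\delta^{-2}),\label{eq:BT}\\
        \#\{n\le x:P(n)\le y\}&\ll x\exp\Big(-\frac{\log x}{2\log y}\Big)
        &&(x\ge y\ge2),\label{eq:smooth}\\
        \sum_{p\le y}\frac{\cos(t\log p)}p&\ge-O(\log(2+|t|))
        &&(y\ge2,\ t\in\R).\label{eq:cos}
\end{align}
\end{lem}

\begin{proof}
An interval of length $h\ge2$ contains $O(h/\log h)$ primes, by the Brun--Titchmarsh inequality \cite[Chapter 3]{MV}. This gives \eqref{eq:BT}, because $\delta z\ge\sqrt z$. The bound \eqref{eq:smooth} is \cite[Theorem III.5.1]{Tenenbaum}. By Mertens' estimates the sum in \eqref{eq:cos} equals $\log|\zeta(1+1/\log y+it)|+O(1)$, and $1/\zeta(\beta+it)\ll\log(4+|t|)$ for $\beta>1$ by \cite[Theorem 6.7]{MV}.
\end{proof}

\section{Reduction to the mean square}\label{sec:reduction}

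This section proves Proposition \ref{prop:max}.

\subsection{Short intervals}

The following is a version of \cite[Lemma 2.3]{LTW}, proved by the same dyadic method.

\begin{lem}\label{lem:short}
Almost surely, for all $N\ge2$ and all $u,v\in[0,N]$ with $|u-v|\le N^{-25}$,
$$
        |g(u)|\le2|g(v)|+O_f\Big(\frac1{1+v}\Big).
$$
\end{lem}

\begin{proof}
For $0\le i\le m$, cut $(0,2^m]$ into $2^i$ half-open intervals $J$ of equal length, and let $H_{m,i}=\max_J|\sum_{n\in J}f(n)|$. By Cauchy--Schwarz and \eqref{eq:divisor}, each $J$ has $\sum_{n\in J}\tau_3(n)\ll2^{m-i/2}m^4$. Lemma \ref{lem:fourth} then gives
$$
        \E[H_{m,i}^4]\le\sum_J\Big(\sum_{n\in J}\tau_3(n)\Big)^2
        \ll2^{m-i/2}m^4\sum_{n\le2^m}\tau_3(n)\ll2^{2m-i/2}m^6.
$$
Let $H_m$ be the sum of $H_{m,i}$ over those $i\le m$ with $2^i\ge m^{24}$. Minkowski's inequality gives $\E[H_m^4]\ll2^{2m}m^{-6}$, so $\P(H_m>2^{m/2}/m)\ll m^{-2}$. Almost surely, then, $H_m\le2^{m/2}/m$ for all large $m$.

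Since $g$ is locally bounded, we may assume that $v$ is large. Take the least $m$ with $2^m\ge e^{v+1}$. The integers $\lfloor e^u\rfloor$ and $\lfloor e^v\rfloor$ differ by at most $2^mv^{-25}+1\le2^mm^{-24}$. The interval between them is a disjoint union of intervals $J$ as above, with at most two of each length. Hence $|M_f(e^u)-M_f(e^v)|\le2H_m\ll e^{v/2}/v$, and we divide by $e^{u/2}$.
\end{proof}

\subsection{Changing the sign at one prime}

Fix a large $N$, and put $L=\log N$ and $\delta=N^{-25}$. For a bounded function $\phi$ on $(-\infty,N]$ that vanishes on $(-\infty,0)$, define
$$
        \phi^*(v)=\sup_{v-\delta<u<v}|\phi(u)|,\qquad
        \|\phi\|=\Big(\frac1N\int_0^N\phi^*(v)^2\dee v\Big)^{1/2}+\frac1L\sup_{u\le N}|\phi(u)|.
$$
This is a norm, and it does not increase when $\phi(u)$ is replaced by $\phi(u-h)$ with $h\ge0$. We set $\sigma=\|g\|$, so that
\begin{equation}\label{eq:trivial}
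        \sigma\ge1/L,\qquad |g(u)|\le L\sigma\quad(u\le N).
\end{equation}
The norm is chosen to control sums of $g$ over primes.

\begin{lem}\label{lem:sample}
For $u\le N$ and $j\in\{1,2\}$,
$$
        \sum_p\frac{\log p}p\,|g(u-j\log p)|^2\ll N\sigma^2.
$$
\end{lem}

\begin{proof}
By \eqref{eq:trivial}, the primes $p\le\delta^{-2}$ contribute $O(L^3\sigma^2)$. For larger $p$, put $w=u-j\log p$ and use $|g(w)|^2\le\delta^{-1}\int_w^{w+\delta}g^*(v)^2\dee v$. A given $v$ lies in the range of integration only when $\log p$ belongs to a certain interval of length at most $\delta$. By \eqref{eq:BT}, these larger primes contribute $\ll\int_0^Ng^*(v)^2\dee v\le N\sigma^2$.
\end{proof}

Let $f_p$ be the function obtained from $f$ on replacing the value $f(p)$ by $-f(p)$. It has the same law as $f$. For a random variable $X=X(f)$, write
$$
        \Delta_pX=\frac{X(f)-X(f_p)}2,\qquad
        |\nabla X|=\Big(\frac1N\sum_{N<p\le e^N}|\Delta_pX|^2\log p\Big)^{1/2}.
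$$
The next estimates hold for every realisation of $f$.

\begin{lem}\label{lem:gradient}
For every prime $p$ and every $u\le N$,
$$
        |\Delta_p\sigma|\le\frac{4\sigma}{\sqrt p},\qquad
        |\Delta_pg(u)|\le\frac{4L\sigma}{\sqrt p},\qquad
        |\nabla\sigma|\ll\sigma,\qquad
        |\nabla g(u)|\ll\sigma.
$$
\end{lem}

\begin{proof}
With $z=f(p)p^{-s}$, the Euler factor of $\sum_nf(n)n^{-s}$ at $p$ is $(1-z)^{-1}$ or $1+z$, according to the model. In both cases the sign change multiplies the series by $(1-z)/(1+z)$. So $\Delta_p$ multiplies it by $z/(1+z)=z-z^2+\cdots$. Comparing coefficients and summing over $n\le e^u$, we find that
\begin{equation}\label{eq:flip}
        \Delta_pg(u)=\sum_{k\ge1}(-1)^{k-1}\frac{f(p)^k}{p^{k/2}}\,g(u-k\log p).
\end{equation}
Therefore $\|\Delta_pg\|\le\sigma\sum_{k\ge1}p^{-k/2}\le4\sigma/\sqrt p$. This gives the first two bounds, since $|\Delta_p\sigma|\le\|\Delta_pg\|$ and $|\Delta_pg(u)|\le L\|\Delta_pg\|$. The third follows from the first by Mertens' estimate. Finally, \eqref{eq:flip} and \eqref{eq:trivial} give
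$$
        |\Delta_pg(u)|^2\ll\frac{|g(u-\log p)|^2}p+\frac{L^2\sigma^2}{p^2},
$$
so the fourth bound follows from Lemma \ref{lem:sample}.
\end{proof}

We can now integrate by parts.

\begin{lem}\label{lem:parts}
For $N/2\le u\le N$ and any bounded complex random variable $\psi=\psi(f)$,
$$
        \big|\E[g(u)\psi]\big|\ll\E\big[\sigma(|\psi|+|\nabla\psi|)\big].
$$
\end{lem}

\begin{proof}
We have $\Delta_pf(n)=f(n)$ if $p$ divides $n$ to an odd power, and $\Delta_pf(n)=0$ otherwise. Hence
$$
        f(n)\log n=\sum_p(\log p)\Delta_pf(n)+2f(n)\sum_{d^2\mid n}\Lambda(d).
$$
Add $f(n)(u-\log n)$ to both sides, sum over $n\le e^u$, and divide by $e^{u/2}$. Since $f(d^2m)=f(d^2)f(m)$ in both models, the result is
$$
        ug(u)=\sum_{p\le e^N}(\log p)\Delta_pg(u)
        +2\sum_{d\le e^{N/2}}\frac{\Lambda(d)f(d^2)}d\,g(u-2\log d)
        +\int_0^ue^{(v-u)/2}g(v)\dee v.
$$
The integral and the terms with $d$ not prime are $O(L\sigma)$ in total, by \eqref{eq:trivial}. The terms with $d$ prime contribute $O(N\sigma)$, by Cauchy--Schwarz and Lemma \ref{lem:sample} with $j=2$. In the first sum, the primes $p\le N$ contribute $O(L^2\sqrt N\sigma)$, by Lemma \ref{lem:gradient}. Thus
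\begin{equation}\label{eq:identity}
        g(u)=\frac1u\sum_{N<p\le e^N}(\log p)\Delta_pg(u)+O(\sigma).
\end{equation}

The map $f\mapsto f_p$ preserves the law of $f$, negates $\Delta_pg(u)$ and fixes $\psi-\Delta_p\psi$. It follows that $\E[\psi\,\Delta_pg(u)]=\E[\Delta_p\psi\,\Delta_pg(u)]$. We multiply \eqref{eq:identity} by $\psi$, take expectations, and apply Cauchy--Schwarz to the sum over $p$. As $u\ge N/2$, this gives
$$
        \big|\E[g(u)\psi]\big|\le2\,\E\big[|\nabla g(u)|\,|\nabla\psi|\big]+O\big(\E[\sigma|\psi|]\big),
$$
and $|\nabla g(u)|\ll\sigma$ by Lemma \ref{lem:gradient}.
\end{proof}

\subsection{A high moment}

Write $\langle\,\cdot\,\rangle$ for the average over $u\in[N/2,N]$, and define
$$
        a(u)=\big(|g(u)|^2+\sigma^2\big)^{1/2},\qquad
        S=\langle a^L\rangle^{1/L},\qquad
        R=S/\sigma.
$$
By \eqref{eq:trivial} we have $1\le R\le2L$. The main step is to improve this to $R\ll\sqrt L$ with high probability.

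\begin{prop}\label{prop:moment}
With $r=\sqrt L$, we have $\E[R^r]^{1/r}\ll\sqrt L$.
\end{prop}

\begin{proof}
We first check that $\nabla$ obeys the chain rule up to constants. The triangle inequality gives $|\Delta_pa(u)|\le|\Delta_pg(u)|+|\Delta_p\sigma|$. Hence, by Lemma \ref{lem:gradient}, $|\nabla a(u)|\ll\sigma$, and for $p>N$ both $|\Delta_p\sigma|$ and $|\Delta_pa(u)|$ are at most $8L\sigma/\sqrt N\le\sigma/L$. Since $a(u)\ge\sigma$, a sign change at $p>N$ multiplies $\sigma$, every $a(u)$, and therefore also $S$, by $1+O(1/L)$. If $X$ is any of these variables and $|s|\le L$, it follows that $X(f_p)^s\asymp X(f)^s$ and, by the mean value theorem,
\begin{equation}\label{eq:chain}
        |\nabla(X^s)|\asymp|s|X^{s-1}|\nabla X|.
\end{equation}
H\"older's inequality gives $\langle a^s\rangle\le S^s$ for $0\le s\le L$. So, by \eqref{eq:chain} and Minkowski's inequality,
$$
        LS^{L-1}|\nabla S|\ll|\nabla(S^L)|\le\big\langle|\nabla(a^L)|\big\rangle
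        \ll L\sigma\langle a^{L-1}\rangle\le L\sigma S^{L-1}.
$$
Thus $|\nabla S|\ll\sigma$ as well.

For each $u\in[N/2,N]$ we apply Lemma \ref{lem:parts} to
$$
        \psi(u)=\overline{g(u)}\,a(u)^{L-2}S^{r-L}\sigma^{-r}.
$$
Because $|g|^2=a^2-\sigma^2$, we have
\begin{equation}\label{eq:lower}
        \langle g\psi\rangle=\big\langle a^L-\sigma^2a^{L-2}\big\rangle S^{r-L}\sigma^{-r}\ge R^r-R^{r-2}.
\end{equation}
To estimate $\Delta_p\psi$, pass from $f$ to $f_p$ in one of the four factors at a time. The first factor is $O(a)$ at both $f$ and $f_p$, and the other three keep their orders of magnitude. Each of $|\nabla g|$, $|\nabla a|$, $|\nabla S|$ and $|\nabla\sigma|$ is $O(\sigma)$, so \eqref{eq:chain} gives
$$
        |\psi|+|\nabla\psi|\ll a^{L-1}S^{r-L}\sigma^{-r}\Big(\frac{L\sigma}a+\frac{L\sigma}S+r\Big).
$$
Multiplying by $\sigma$ and averaging over $u$, we obtain
\begin{equation}\label{eq:upper}
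        \big\langle\sigma(|\psi|+|\nabla\psi|)\big\rangle\ll LR^{r-2}+rR^{r-1}.
\end{equation}
Lemma \ref{lem:parts}, averaged over $u$, combines with \eqref{eq:lower} and \eqref{eq:upper} to give
$$
        \E[R^r]\ll L\,\E[R^{r-2}]+r\,\E[R^{r-1}].
$$
By H\"older's inequality, $\rho=\E[R^r]^{1/r}$ therefore satisfies $\rho^2\ll L+r\rho$. Hence $\rho\ll\sqrt L+r\ll\sqrt L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
With $\rho$ as above, Markov's inequality gives $\P(R>e\rho)\le\exp(-\sqrt{\log N})$. This is summable as $N$ runs over the powers of $2$. By Borel--Cantelli, almost surely $S\ll\sqrt L\,\sigma$ for all large such $N$.

Any $u\in[N/2,N]$ lies in a subinterval of $[N/2,N]$ of length $\delta$, and that subinterval contains a point $v$ with $|g(v)|\le(N/\delta)^{1/L}S=e^{26}S$. So Lemma \ref{lem:short} gives
$$
        \sup_{N/2\le u\le N}|g(u)|\le2e^{26}S+O_f(1/N).
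$$
The same lemma gives $g^*(v)\le2|g(v)|+O_f(1/(1+v))$ for $0\le v\le N$, whence
$$
        \sigma\le2\sqrt{I(N)}+O_f(N^{-1/2})+G(N)/L.
$$
As $G(N)\ge1$, both $O_f$ terms are eventually smaller than $G(N)/L$. Therefore, for all large powers of two $N$,
$$
        \sup_{N/2\le u\le N}|g(u)|\ll\sqrt{L\,I(N)}+G(N)/\sqrt L
$$
with an absolute implied constant, and the proposition follows.
\end{proof}

\section{The mean square}\label{sec:meansquare}

It remains to prove Proposition \ref{prop:mean}. For $y\ge2$, let
$$
        F_y(t)=\sum_{P(n)\le y}\frac{f(n)}{n^{1/2+it}},\qquad
        g_y(u)=e^{-u/2}\sum_{\substack{n\le e^u\\P(n)\le y}}f(n)=\E[g(u)\mid\CF_y].
$$
The series converges absolutely, and termwise integration gives
\begin{equation}\label{eq:fourier}
        \int_0^\infty g_y(u)e^{-itu}\dee u=\frac{F_y(t)}{\frac12+it}.
\end{equation}
Let $\nu$ be the probability measure on $\R$ with density $(2\pi)^{-1}|\frac12+it|^{-2}$. Since $F_y(t)$ is a product of independent Euler factors, both
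$$
        Y_y(s,t)=\frac{|F_y(t)|^{2s}}{\E[|F_y(t)|^{2s}]}\quad(s>0,\ t\in\R)
        \qquad\text{and}\qquad
        W_y=\int_\R Y_y(1,t)\dee\nu(t)
$$
are nonnegative martingales in $y$, with mean $1$. Orthogonality gives $\E[|F_y(t)|^2]\le\prod_{p\le y}(1-1/p)^{-1}\ll\log y$. Also $g_y(u)=g(u)$ for $u\le\log y$. Plancherel's theorem applied to \eqref{eq:fourier} therefore yields
\begin{equation}\label{eq:plancherel}
        I(\log y)\le\frac1{\log y}\int_0^\infty|g_y(u)|^2\dee u
        =\frac1{\log y}\int_\R|F_y(t)|^2\dee\nu(t)\ll W_y.
\end{equation}

\subsection{Two estimates for the Euler product}

The first estimate supplies the barrier.

\begin{lem}\label{lem:barrier}
Almost surely, for all sufficiently large $y$ and all $t\in\R$,
$$
        |F_y(t)|\le(2+|t|)(\log y)(\log\log\log y).
$$
\end{lem}

\begin{proof}
For $j\ge2$, put $y_j=\exp(e^j)$ and $U_j=8e^j\log j$. The tail $\int_{U_j}^\infty|g_y(u)|\dee u$ is a submartingale in $y$. By orthogonality and \eqref{eq:smooth}, its mean at $y=y_j$ is
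$$
        \ll\int_{U_j}^\infty\exp\Big(-\frac u{4e^j}\Big)\dee u\ll\frac{e^j}{j^2}.
$$
By Doob's inequality and Borel--Cantelli, almost surely this tail is at most $e^j$ for all large $j$ and all $y\le y_j$. Moreover $(W_y)$ is almost surely bounded. For $y_{j-1}<y\le y_j$, Cauchy--Schwarz on $[0,U_j]$ and \eqref{eq:plancherel} now give
$$
        \int_0^\infty|g_y(u)|\dee u\ll(U_jW_y\log y)^{1/2}+e^j\ll_f(\log y)(\log\log\log y)^{1/2}.
$$
The lemma follows from \eqref{eq:fourier}.
\end{proof}

The second is a routine moment computation, of the kind found in \cite{HarperLow}.

\begin{lem}\label{lem:moments}
There is an absolute constant $C_1>0$ such that, for $y\ge2$, $t\in\R$ and $0<\theta\le1$,
$$
        \frac{\E[|F_y(t)|^{2+2\theta}]}{\E[|F_y(t)|^2]}\ge(2+|t|)^{-C_1\theta}(2\log y)^{2\theta+\theta^2}.
$$
\end{lem}

\begin{proof}
Let $e^{X_p}$ be the squared modulus of the Euler factor at $p$, and put $z=f(p)p^{-1/2-it}$ and $c_p=\E[\Re(z^2)]$. Then
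$$
        X_p=2\Re z\pm\Re(z^2)+O(p^{-3/2}).
$$
In the Steinhaus model the sign is $+$ and $c_p=0$. In the Rademacher model it is $-$ and $c_p=\cos(2t\log p)/p$. In both, $\E[X_p]=-c_p+O(p^{-3/2})$ and $\E[X_p^2]=2/p+2c_p+O(p^{-3/2})$. As $X_p\ll p^{-1/2}$, Taylor expansion gives, uniformly for $1\le s\le2$,
$$
        \frac{\mathrm d}{\mathrm ds}\log\E[e^{sX_p}]
        =\frac{\E[X_pe^{sX_p}]}{\E[e^{sX_p}]}
        =\frac{2s}p+(2s-1)c_p+O(p^{-3/2}).
$$
We sum over $p\le y$, using Mertens' estimate and \eqref{eq:cos}, to get
$$
        \frac{\mathrm d}{\mathrm ds}\log\E[|F_y(t)|^{2s}]\ge2s\log(2\log y)-C_1\log(2+|t|).
$$
Integration over $1\le s\le1+\theta$ gives the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $m\ge3$ be an integer. We bound $W_y$ in the range
\begin{equation}\label{eq:range}
        2^m\le\log\log y\le2^{m+1}.
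\end{equation}
Put $\theta=2^{-m/2}$ and $B(t)=m(2+|t|)$. Let $T_m$ be the least prime $p$ such that $|F_p(t)|>B(t)\log p$ for some $t\in\R$, with $T_m=\infty$ if there is none. This is a stopping time. Every Euler factor has modulus at most $(1-2^{-1/2})^{-1}<4$, so
$$
        |F_y(t)|\le4B(t)\log y\qquad(2\le y\le T_m,\ t\in\R).
$$
For these $y$ and $t$, Lemma \ref{lem:moments} shows that, with $A=C_1+4$,
\begin{equation}\label{eq:ratio}
        \frac{Y_y(1+\theta,t)}{Y_y(1,t)}
        \le\frac{(4B(t)\log y)^{2\theta}B(t)^{C_1\theta}}{(2\log y)^{2\theta+\theta^2}}
        \le B(t)^{A\theta}(2\log y)^{-\theta^2}.
\end{equation}

Now consider the martingale
$$
        D_y=\int_\R\Big(Y_y(1,t)-B(t)^{-A\theta}\,Y_y(1+\theta,t)\Big)\dee\nu(t).
$$
Its mean is
$$
        \int_\R\big(1-B(t)^{-A\theta}\big)\dee\nu(t)\le A\theta\int_\R\log B(t)\dee\nu(t)\ll\theta\log m,
$$
and \eqref{eq:ratio} gives
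\begin{equation}\label{eq:positive}
        D_y\ge\big(1-(2\log y)^{-\theta^2}\big)W_y\ge0\qquad(2\le y\le T_m).
\end{equation}
So the stopped process $D_{\min(y,T_m)}$ is a nonnegative martingale with the same mean. By Doob's inequality,
$$
        \P\Big(\sup_{y\ge2}D_{\min(y,T_m)}>\theta m^{1+\eps}\Big)\ll\frac{\log m}{m^{1+\eps}}.
$$
These probabilities are summable, so almost surely the supremum is at most $\theta m^{1+\eps}$ for all large $m$.

If $\log\log y\le2^{m+1}$ and $y$ is large, then $\log\log\log y\le m$. If $y$ is bounded, then so is $F_y(t)$. Lemma \ref{lem:barrier} therefore shows that, almost surely, $\log\log T_m>2^{m+1}$ for all large $m$. In the range \eqref{eq:range} we then have $y<T_m$ and $(2\log y)^{-\theta^2}\le1/e$, and \eqref{eq:positive} gives
$$
        W_y\le2D_y\le2\theta m^{1+\eps}\ll_\eps(\log\log y)^{-1/2}(\log\log\log y)^{1+\eps}.
$$
The ranges \eqref{eq:range} cover all large $y$. Taking $y=e^N$ in \eqref{eq:plancherel} proves Proposition \ref{prop:mean}, and with it Theorem \ref{thm:main}.
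\end{proof}

\end{document}
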